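\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{df}{\sc Definition}[section]
\newtheorem{pr}[df]{\sc Proposition}
\newtheorem{tm}[df]{\sc Theorem}
\newtheorem{cor}[df]{\sc Corollary}
\newtheorem{lem}[df]{\sc Lemma}
\newtheorem{re}[df]{\it Remark}

\newcommand{\Ct}{\mathbb C}
\newcommand{\sing}{{\rm sing}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\Res}{\mathit{Res}}
\newcommand{\Proof}{\noindent{\it Proof}}
\newcommand{\qed}{\hfill$\square$\vskip6pt}

\begin{document}
\title{\bf Residue forms and partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\footnotesize
\noindent\hfil Math. Sub. Class.: 32A27, 32S25, 14F18\par}

\section{Introduction}

This note gives an elementary proof of Weber's theorem on the residue
forms of a singular hypersurface, \cite[Theorem 1.1]{We}. The theorem
tells which top-dimensional meromorphic forms have square-integrable
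residues. We decompose the form into partial fractions with respect to
one variable and integrate over annuli. Neither sheaf cohomology nor
$\overline\partial$-estimates are involved.
\vskip6pt

Consider a reduced hypersurface $X$ in a complex manifold $M$ of
dimension $n+1$. Let $\omega$ be a section of $\Omega^{n+1}_M(X)$, that
is, a meromorphic $(n+1)$-form with at most a simple pole along $X$ and
no other poles. Near a regular point of $X$ with local equation $s$ one
has $\omega=\frac{ds}s\wedge\eta$ with $\eta$ holomorphic. The
restrictions of the forms $\eta$ glue to a holomorphic $n$-form
$\Res(\omega)$ on $X_\reg$.

Fix a log-resolution
$$\mu:\widetilde M\longrightarrow M\,,\qquad
\mu^{-1}X=\widetilde X\cup E\,.$$
Thus $\widetilde M$ is smooth, $\mu$ is proper and is an isomorphism
over $M\setminus X_\sing$, the divisor $\mu^{-1}X$ has normal crossings,
the proper transform $\widetilde X$ is smooth, and $E=\mu^{-1}X_\sing$
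is the exceptional divisor. Following \cite{We}, the form $\omega$ is
said to have {\it canonical singularities} along $X$ when $\mu^*\omega$
is a section of $\Omega^{n+1}_{\widetilde M}(\widetilde X)$.
Equivalently, no component of $E$ is a pole of $\mu^*\omega$.

\begin{tm}[Weber]\label{main}
For a section $\omega$ of $\Omega^{n+1}_M(X)$ these three properties are
equivalent:
\begin{itemize}
\item[\rm(1)] the singularities of $\omega$ along $X$ are canonical;
\item[\rm(2)] for every resolution $\nu:\overline X\to X$ the form
$\nu^*\Res(\omega)$ has a holomorphic extension to $\overline X$;
\item[\rm(3)] $\Res(\omega)$ is square-integrable with respect to any
hermitian metric on $X_\reg$.
\end{itemize}
\end{tm}

As usual, (3) means that the integral over $K\cap X_\reg$ is finite for
each compact $K\subset X$. For compact $X$ this is integrability over
the whole of $X_\reg$. We do not assume that $M$ is algebraic, nor that
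$X$ is normal or irreducible.

The implications $(1)\Rightarrow(2)\Leftrightarrow(3)$ are easy and
classical. They are proved in Proposition \ref{easy} and Corollary
\ref{can}. The substance of the theorem is $(3)\Rightarrow(1)$, which is
Theorem \ref{hard}. Its proof compares two growth rates. A pole along a
component $\{t=0\}$ of $E$ would force the integral of $|\mu^*\omega|^2$
over the ring $r^2<|t|<r$ to grow at least like $\log(1/r)$. Partial
fractions show that this integral is $o(\log(1/r))$.

The proof in \cite[\S4]{We} depends on the vanishing of
$R^1\mu_*\Omega^{n+1}_{\widetilde M}$, a case of the
Grauert--Riemenschneider theorem. So does the shortest earlier argument
known to us, that of Ein and Lazarsfeld \cite[3.1]{EL}, who push forward
the residue sequence of $\widetilde X$. For complex manifolds that
argument is carried out in \cite{RSW} by means of Takegoshi's vanishing
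theorem. Another approach to adjoint ideals and inversion of adjunction
goes through extension theorems of Ohsawa--Takegoshi type, see \cite{Gu}
and \cite{KS}. Here the place of these theorems is taken by Proposition
\ref{est}, which amounts to the Cauchy--Schwarz inequality. From several
complex variables we need only the Weierstrass preparation and division
theorems and extension of holomorphic functions in codimension two. The
exact sequence of \cite{EL} comes out as a consequence in \S\ref{adj}.

Several ideas used below are older. For the $L^2$ description of forms
which extend to a resolution, and for their traces under finite maps,
see Griffiths \cite{Gr}. Estimating singular integrals one variable at a
time, in terms of the roots of a Weierstrass polynomial, is the method
of Phong and Sturm \cite{PS}. The relation between the residue and the
growth of integrals of $|\omega|^2$ near $X$ underlies the Ohsawa
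measure (see \cite[\S3]{KS}) and the analytic adjoint ideals of
Guenancia \cite{Gu} and Chan \cite{Ch}. What we have not found in the
literature is the deduction of $(3)\Rightarrow(1)$ from the estimate
\ref{est}.

{\def\contentsname{\normalsize\sc Contents:}
\tableofcontents}

\section{Residues as coefficients of partial fractions}\label{frac}

Let $\lambda$ denote the Lebesgue measure. To a form
$\alpha=f\,dy_1\wedge\dots\wedge dy_m$ on an $m$-dimensional complex
manifold we attach the measure $|\alpha|^2=|f|^2d\lambda(y)$. It is
independent of the coordinates, because the real Jacobian of a
holomorphic map is the squared modulus of the complex one. For any
hermitian metric the squared norm of $\alpha$ times the volume element
equals $|\alpha|^2$, up to a factor depending only on $m$. So the metric
plays no role in (3).

We now describe $\omega$ near a point $x\in X$. Take coordinates
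$(w,z)\in\Ct\times\Ct^n$ centred at $x$, such that the $w$-axis is not
contained in $X$. Write $dz=dz_1\wedge\dots\wedge dz_n$. By the
Weierstrass preparation and division theorems, $x$ has arbitrarily small
neighbourhoods $V=B\times U$, where $B$ is a disc of diameter less than
$1$ and $U$ is a polydisc, with two properties:
\begin{itemize}
\item $X\cap V$ has a reduced equation $s$ which is a monic polynomial
in $w$,
$$s(w,z)=\prod_{j=1}^d\big(w-w_j(z)\big)\,,\qquad w_j(z)\in B\,;$$
\item $\omega=\frac gs\,dw\wedge dz+\theta$, where $\theta$ is
holomorphic on $V$ and $g\in{\cal O}(U)[w]$ has degree less than $d$.
\end{itemize}
The form $\theta$ affects neither the residue of $\omega$ nor the poles
of $\mu^*\omega$. When working over $V$ we therefore assume that
$\theta=0$.

Let $D\subset U$ be the zero set of the discriminant of $s$. Since $s$
is reduced, $D$ is a proper analytic subset, so $\lambda(D)=0$. Locally
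on $U\setminus D$ the roots $w_j$ are distinct holomorphic functions. In
particular $X_\sing\cap V\subset B\times D$. Over $U\setminus D$ we
expand
$$\frac gs=\sum_{j=1}^d\frac{c_j(z)}{w-w_j(z)}\,,\qquad\text{that is}
\qquad\omega=\sum_{j=1}^d\frac{d(w-w_j)}{w-w_j}\wedge c_j\,dz\,.$$
Hence $\Res(\omega)=c_j\,dz$ on the sheet $w=w_j(z)$. The function
$$h=|c_1|^2+\dots+|c_d|^2$$
is single-valued on $U\setminus D$, and its integral is the integral of
$|\Res(\omega)|^2$ over all the sheets. Thus, {\it if {\rm(3)} holds and
$V$ is small, then $h$ is integrable on $U$.}

\begin{pr}\label{est}
For a measurable set $A\subset U$ and $0<\varepsilon<1$ we have
$$\int_{(B\times A)\cap\{|s|>\varepsilon\}}|\omega|^2\;\le\;
2\pi d\,\log(1/\varepsilon)\int_Ah\,d\lambda\,.$$
\end{pr}

\Proof. Fix $z\in A\setminus D$. By the Cauchy--Schwarz inequality
$$\Big|\frac gs\Big|^2\le h(z)\sum_{j=1}^d\frac1{|w-w_j|^2}\,.$$
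Every factor $w-w_j$ of $s$ has modulus less than $1$ on $B$. So
$|s|>\varepsilon$ implies $\varepsilon<|w-w_j|<1$ for each $j$. The
integral of $|w-w_j|^{-2}$ over this annulus is
$2\pi\log(1/\varepsilon)$. Now sum over $j$ and integrate in $z$.
\qed

\section{Integrability and resolution}

Poles can be detected by integrating over rings. Let $P\subset\Ct^m$ be
the open unit polydisc, with coordinates $(t,y)\in\Ct\times\Ct^{m-1}$.
For $0<r<1$ put
$$P_r=P\cap\{r^2<|t|<r\}\,.$$

\begin{lem}\label{pole}
Let $\alpha$ be a holomorphic $m$-form on $P\setminus\{t=0\}$ which has
no holomorphic extension to $P$. Then there is $c>0$ such that
$$\int_{P_r}|\alpha|^2\ge c\,\log(1/r)\qquad\text{for all }0<r<1\,.$$
\end{lem}

\Proof. In the Laurent expansion
$\alpha=\sum_ka_k(y)\,t^k\,dt\wedge dy$ some coefficient $a_k$ with
$k\le-1$ is not identically zero. For this $k$ Parseval's identity on
the circles $|t|=\rho$ gives
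$$\int_{P_r}|\alpha|^2\ge
2\pi\int|a_k|^2d\lambda(y)\cdot\int_{r^2}^r\rho^{2k+1}d\rho\,.$$
The last integral is at least $\int_{r^2}^rd\rho/\rho=\log(1/r)$.
\qed

\begin{cor}\label{ext}
Let $Z$ be a nowhere dense analytic subset of a complex manifold $Y$. A
holomorphic form of top degree on $Y\setminus Z$, which is
square-integrable near each point of $Z$, extends holomorphically to
$Y$.
\end{cor}

\Proof. By Lemma \ref{pole} it extends across the points at which $Z$ is
a smooth hypersurface. The rest of $Z$ is an analytic set of codimension
at least two, hence removable.
\qed

\begin{pr}\label{easy}
Let $\nu:\overline X\to X$ be a resolution. A holomorphic $n$-form
$\eta$ on $X_\reg$ is square-integrable if and only if $\nu^*\eta$
extends holomorphically to $\overline X$.
\end{pr}

\Proof. The map $\nu$ is an isomorphism outside nowhere dense analytic
sets, and these have measure zero. So for a compact set $K\subset X$ the
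integral of $|\eta|^2$ over $K\cap X_\reg$ equals the integral of
$|\nu^*\eta|^2$ over the compact set $\nu^{-1}K$. If $\nu^*\eta$
extends, these integrals are finite. The converse is Corollary
\ref{ext}.
\qed

\begin{cor}\label{can}
In Theorem \ref{main} we have $(1)\Rightarrow(2)\Leftrightarrow(3)$.
\end{cor}

\Proof. The equivalence is \ref{easy} for $\eta=\Res(\omega)$. Assume
(1). The residue of $\mu^*\omega$ along the smooth hypersurface
$\widetilde X$ is then a holomorphic extension of $\mu^*\Res(\omega)$.
Applying \ref{easy} to the resolution $\widetilde X\to X$ we get (3).
\qed

\section{Absence of exceptional poles}

It remains to compare the upper bound \ref{est} with the lower bound
\ref{pole}.

\begin{tm}\label{hard}
If $\Res(\omega)$ is square-integrable, then no component of $E$ is a
pole of $\mu^*\omega$.
\end{tm}

\Proof. Suppose that some component of $E$ is a pole. Choose a point $p$
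of this component at which $\mu^{-1}X$ is smooth. We use the notation of
\S\ref{frac} at the point $x=\mu(p)$, with $V$ so small that $h$ is
integrable. Choose coordinates $(t,y)$ centred at $p$, defined on a
neighbourhood of the closed unit polydisc
$\overline P\subset\mu^{-1}V$, in which both $E$ and $\mu^{-1}X$ are
given by $t=0$.

The function $s\circ\mu$ is a unit times $t^\ell$ for some $\ell\ge1$.
Since $|t|>r^2$ on $P_r$, for small $r$ we have
$$|s\circ\mu|>r^{2\ell+1}\qquad\text{on }P_r\,.$$

Let $A_r\subset U$ be the image of $\overline P\cap\{|t|\le r\}$ under
$z\circ\mu$. By compactness the sets $A_r$ decrease to $A_0$ as
$r\to0$. Moreover $A_0\subset D$, because $\mu(E)\subset X_\sing$. Since
$h$ is integrable and $\lambda(D)=0$, it follows that
$$\int_{A_r}h\,d\lambda\longrightarrow0\,.$$

The ring $P_r$ misses $E$, so $\mu$ maps it biholomorphically onto a
subset of $(B\times A_r)\cap\{|s|>r^{2\ell+1}\}$. Proposition \ref{est}
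gives
$$\int_{P_r}|\mu^*\omega|^2=\int_{\mu(P_r)}|\omega|^2\le
2\pi d\,(2\ell+1)\log(1/r)\int_{A_r}h\,d\lambda
=o\big(\log(1/r)\big)\,.$$
This contradicts Lemma \ref{pole}.
\qed

Together with Corollary \ref{can} this proves Theorem \ref{main}.

\begin{re}\rm
The same argument does not exclude the pole along $\widetilde X$, since
there the set $A_0$ has positive measure. Note also that (3) does not
mention $\mu$. So we have proved, rather than assumed, that (1) is
independent of the log-resolution.
\end{re}

\section{The adjoint sequence}\label{adj}

This section is not needed for Theorem \ref{main}. The forms with
canonical singularities make up the sheaf
$\mu_*\Omega^{n+1}_{\widetilde M}(\widetilde X)=
adj_X\cdot\Omega^{n+1}_M(X)$, where $adj_X$ is the adjoint ideal.
Reading the partial fraction expansion backwards, which is Lagrange
interpolation, we recover the sequence of \cite[3.1]{EL} and
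\cite[Theorem 1.1]{RSW}.

\begin{cor}
For any resolution $\nu:\overline X\to X$ the residue map gives an exact
sequence of sheaves on $M$
$$0\longrightarrow\Omega^{n+1}_M\longrightarrow
adj_X\cdot\Omega^{n+1}_M(X)\longrightarrow
\nu_*\Omega^n_{\overline X}\longrightarrow0\,.$$
\end{cor}

\Proof. The residue map takes values in $\nu_*\Omega^n_{\overline X}$ by
\ref{can}, and a form with zero residue has no pole. It remains to check
surjectivity. By \ref{easy} a germ of $\nu_*\Omega^n_{\overline X}$ at
$x$ is represented by a square-integrable holomorphic form $\eta$ on
$X_\reg\cap V$, with $V$ as in \S\ref{frac}. Write $\eta=c_j\,dz$ on the
sheet $w=w_j(z)$ and set
$$g=\sum_{j=1}^dc_j\prod_{i\ne j}(w-w_i)\,.$$
The coefficients of this polynomial in $w$ do not depend on the
numbering of the sheets, so they are holomorphic functions on
$U\setminus D$. They are square-integrable, because $\sum_j|c_j|^2$ is
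integrable and the roots are bounded. By \ref{ext} they extend to $U$.
The form $\frac gs\,dw\wedge dz$ has residue $\eta$, and by \ref{hard}
its singularities are canonical.
\qed

\end{document}
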